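\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A short proof of the Jiang--Yan theorem on disjoint cycles
covering specified vertices in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-36pt}

\begin{abstract}
Let $G$ be a bipartite graph with parts $X$ and $Y$, both of size $n$, and let
$S\subseteq X$ be such that $d(x)+d(y)\ge n+1$ whenever $x\in S$ and $y\in Y$
are nonadjacent. Jiang and Yan proved that if $k\ge1$ and $|S|\ge 2k+2$, then
$S$ can be covered by exactly $k$ disjoint cycles, each meeting $S$ at least
twice. We give a short, self-contained proof of this theorem.
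\end{abstract}

\section{Introduction}

We consider finite simple graphs, and disjoint means vertex-disjoint. We write
$G[X,Y]$ for a bipartite graph with parts $X$, $Y$ and edge set $E$, and call it
\emph{balanced} if $|X|=|Y|$. For $S\subseteq X$, put
\[
\sigma_{1,1}(S)=\min\{d(x)+d(y): x\in S,\ y\in Y,\ xy\notin E\},
\]
where $\min\emptyset=\infty$.

Moon and Moser \cite{MM} showed that a balanced bipartite graph $G[X,Y]$ of
order $2n\ge4$ with $\sigma_{1,1}(X)\ge n+1$ is hamiltonian. Chiba and Yamashita
\cite{CY} obtained a 2-factor with exactly $k$ cycles from the same condition
when $n\ge 12k+2$. In another direction, the condition can be restricted to the
vertices that are to be covered.

\begin{thm}[Abderrezzak, Flandrin and Amar \cite{AFA}]
If $G[X,Y]$ is a 2-connected balanced bipartite graph of order $2n$, then every
set $S\subseteq X$ with $\sigma_{1,1}(S)\ge n+1$ lies on a cycle.
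\end{thm}

Jiang and Yan \cite{JY} combined the two directions. We keep their terminology.

\begin{definition}
A cycle is \emph{feasible} if it has at least two vertices in $S$. The graph $G$
is \emph{$S$-$k$-cyclable} if $S$ is covered by $k$ disjoint feasible cycles.
\end{definition}

\begin{thm}[Jiang and Yan \cite{JY}]\label{main}
Suppose that $G[X,Y]$ is balanced of order $2n$ and that $S\subseteq X$
satisfies $\sigma_{1,1}(S)\ge n+1$. Then $G$ is $S$-$k$-cyclable for every
positive integer $k$ with $|S|\ge 2k+2$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}. The proof in
\cite{JY} rests on a sharp packing theorem, which gives $k$ disjoint feasible
cycles when $|S|\ge 2k+1$. That theorem needs a long case analysis together with
lemmas from \cite{JY17} and \cite{W96}. We replace it by an easier statement.

\begin{definition}
(1) An \emph{$S$-edge} is an edge with an end in $S$.

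(2) A \emph{link} is a path of length 2 or 4 that meets $S$ exactly in its two
ends.

(3) A \emph{hook} is a path formed by a link and one more edge.

(4) A \emph{digon} is a cycle formed by two links.
\end{definition}

Thus hooks and digons have exactly two vertices in $S$. When $S=X$, they are the
paths of order 4 and the quadrilaterals, respectively.

\begin{thm}\label{pack}
Suppose that $G[X,Y]$ is balanced of order $2n$ and that $S\subseteq X$
satisfies $\sigma_{1,1}(S)\ge n+1$. Then $S$ is covered by a family of disjoint
subgraphs consisting of digons, at most one hook and at most one $S$-edge.
\end{thm}

\noindent\textbf{Remark.} (1) The proof is shortened in three ways. First, we
pack digons only, and one inequality disposes of those that are not
quadrilaterals. Second, a pigeonhole argument absorbs the leftover $S$-edge,
which makes the sharp packing theorem unnecessary. Third, in reducing the number
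of cycles, Lemma \ref{path} controls the vertices outside $S$, and a single
degree count replaces the case distinction on the lengths of the cycles.

(2) We owe to \cite{JY} the plan of covering $S$ by at least $k$ cycles and then
reducing their number, and the device of treating a subpath as an edge. In the
numbering of the arXiv version of \cite{JY}, our Claim \ref{matching} is a
variant of its Lemma 2.8(1), and our Lemmas \ref{path} and \ref{absorb} isolate
the count behind its Claim 4.1. Our Claims \ref{cross} and \ref{rigid} include
short proofs of its Claims 4.2 and 4.3. The hexagon in Section \ref{down} also
comes from \cite{JY}, and our last step extends the rerouting used there for
three quadrilaterals.

(3) The exchanges with a quadrilateral in Claims \ref{matching} and
\ref{oneedge} are due to Wang \cite{W96}. Counting edges from two disjoint trees
or paths to a short cycle, as in Claim \ref{onehook}, is a familiar method in
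cycle packing; compare \cite{CYdir,En}. No result of these papers is assumed
below.

\medskip
Section \ref{pre} contains notation and four short lemmas. Theorems \ref{pack}
and \ref{main} are proved in Sections \ref{secpack} and \ref{secmain}, and
Section \ref{end} comments on the hypotheses.

\section{Preliminaries}\label{pre}

\subsection{Basic terminology and notation}

From now on, $G[X,Y]$ is balanced of order $2n$, $S\subseteq X$ and
$\sigma_{1,1}(S)\ge n+1$. In counting, we identify a subgraph with its vertex
set. For vertex sets $A$, $L$ and $U$, put
\[
U_A=U\cap A,\quad N_A(v)=N_G(v)\cap A,\quad d_A(v)=|N_A(v)|,\quad
e(L,A)=\sum_{v\in L}d_A(v).
\]
Here $L$ and $A$ may overlap. We call $A$ \emph{balanced} if $|X_A|=|Y_A|$.

A path is \emph{even} if it has even order. An even path $P$ can be
\emph{inserted} into a cycle $C$ disjoint from it if its ends are adjacent to
two consecutive vertices of $C$. In that case some cycle has vertex set
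$V(P)\cup V(C)$. We write $uPv$ for the path $P$ traversed from its end $u$ to
its end $v$. On an oriented cycle, $w^+$ and $w^{++}$ are the two vertices
following $w$.

\subsection{Lemmas}

The first lemma is standard; see \cite{BC,W99}.

\begin{lem}\label{ore}
Let $P$ be an even path with ends $x\in X$ and $y\in Y$.

\emph{(1)} If $C$ is a cycle disjoint from $P$ and $e(\{x,y\},C)>|C|/2$, then
$P$ can be inserted into $C$.

\emph{(2)} If $|P|\ge4$ and $G[V(P)]$ is not hamiltonian, then $xy\notin E$ and
$e(\{x,y\},P)\le|P|/2$.
\end{lem}

\begin{proof}
For (1), some edge of a perfect matching of $C$ receives two edges from
$\{x,y\}$. For (2), write $P=x_1y_1\cdots x_py_p$ with $x=x_1$. Clearly
$xy\notin E$. If $xy_i,x_iy\in E$ for some $i$, then
$P-x_iy_i+xy_i+x_iy$ is a cycle through $V(P)$. So each $i$ contributes at most
one to $e(\{x,y\},P)$.
\end{proof}

\begin{lem}\label{path}
Let $D$ be a balanced induced subgraph of $G$ with $|S_D|\ge2$, and let $R=G-D$.
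Suppose that $S_D$ is covered by a path $P$ of $D$ but by no cycle of $D$.

\emph{(1)} If $P$ has ends $x\in S$ and $y\in Y$, and $d_{D-P}(x)=0$, then
$xy\notin E$ and $e(\{x,y\},R)>|R|/2$.

\emph{(2)} If $P=yx\cdots x'y'$ with $x,x'\in S$, then
$e(\{x,y,x',y'\},R)>|R|$.
\end{lem}

\begin{proof}
(1) By Lemma \ref{ore}(2), $xy\notin E$ and
$e(\{x,y\},D)\le|P|/2+|D-P|/2=|D|/2$. Now use $d(x)+d(y)\ge n+1$.

(2) Put $L=\{x,y,x',y'\}$. Applying Lemma \ref{ore}(2) to $P-y$ and $P-y'$ gives
$xy',x'y\notin E$ and $e(L,P)\le(|P|-1)+2$. A vertex of $D-P$ with two neighbors
in $L$ would close a cycle covering $S_D$. Hence $e(L,D)\le|D|+1$, whereas
$e(L,G)\ge2n+2$.
\end{proof}

\begin{lem}\label{absorb}
Suppose that $S$ is covered by $r$ feasible cycles and a path $P$, all disjoint,
where $|S_P|\ge2$ and $P$ has an end in $Y$. Then $G$ is $S$-$r$-cyclable or
$S$-$(r+1)$-cyclable.
\end{lem}

\begin{proof}
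Let $R$ be the union of the cycles and $D=G-R$. We may assume that no cycle of
$D$ covers $S_D$ and, after shortening $P$, that $P=x\cdots x'y'$ with
$x,x'\in S$. If $x$ has a neighbor $y$ in $D-P$, apply Lemma \ref{path}(2) to
$yx\cdots x'y'$; otherwise apply Lemma \ref{path}(1) to $P$. In either case some
even path covering $S_D$, namely $x\cdots x'y'$ or $yx\cdots x'$, sends more
than $|R|/2$ edges from its ends to $R$. By Lemma \ref{ore}(1), it can be
inserted into one of the cycles.
\end{proof}

\begin{lem}\label{free}
Let $x,x'\in X$ and $y,y'\in Y$ be distinct, and let $F$ be a balanced set with
$e(\{x,x',y,y'\},F)>|F|$. Then either $x,x'$ have a common neighbor in $F$, or
$y,y'$ have a common neighbor in $F$ and one of $x,x'$ has a neighbor in $F$.
\end{lem}

\begin{proof}
If the first alternative fails, then $e(\{x,x'\},F)\le|F|/2$, and so
$e(\{y,y'\},F)>|F|/2$. Also $e(\{x,x'\},F)>0$, since $e(\{y,y'\},F)\le|F|$.
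\end{proof}

\section{Proof of Theorem \ref{pack}}\label{secpack}

A \emph{system} is a family of disjoint digons, possibly empty, with as many
members as possible and, subject to this, with the least total length. For the
system under consideration, $H$ denotes the graph left after deleting its
vertices, and $|H|=2m$. The graph $H$ is balanced and contains no digon.

Let $C$ be a member of a system with $|C|\ge6$, and let $x\in S_H$. Then
\begin{equation}\label{common}
\text{$x$ has at most one common neighbor in $H\cup C$ with each vertex of $S_C$,}
\end{equation}
since otherwise a digon of length 4 could replace $C$. Every vertex of $Y_C$ is
next to a vertex of $S_C$ on $C$, so \eqref{common} gives
\begin{equation}\label{long}
d_C(x)+e(N_H(x),S_C)\le2.
\end{equation}

\begin{clm}\label{count}
Let $L\subseteq V(H)$ consist of $l$ disjoint nonadjacent pairs from
$S\times Y$, and suppose that $e(L,H)<l(m+1)$. Then $e(L,C)>l|C|/2$ for some
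member $C$ of the system. If every vertex of $Y_L$ has a neighbor in $L$, then
$C$ is a quadrilateral.
\end{clm}

\begin{proof}
The first statement follows from $e(L,G)\ge l(n+1)$. For the second, suppose
that $|C|\ge6$. Summing \eqref{long} over $S_L$ gives
$e(S_L,C)+e(Y_L,S_C)\le2l$. As $|X_C\setminus S|=|C|/2-2$, we get
$e(L,C)\le2l+l(|C|/2-2)=l|C|/2$, a contradiction.
\end{proof}

\begin{clm}\label{matching}
For some system, $S_H$ is covered by disjoint $S$-edges of $H$.
\end{clm}

\begin{proof}
Choose a system and a set $M$ of disjoint $S$-edges of $H$ with $|M|$ maximum.
Suppose that $M$ misses $x\in S_H$. Then it also misses some $y\in Y_H$. By
maximality, $x$ has no neighbor in $H-V(M)$, and each edge of $M$ receives at
most one edge from $\{x,y\}$. So $xy\notin E$ and $e(\{x,y\},H)\le m$. By Claim
\ref{count}, $e(\{x,y\},C)>|C|/2$ for some member $C$.

It suffices to show that one of $x,y$ can take the place of a vertex of $C$
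adjacent to the other, leaving a digon, since this enlarges $M$. If $|C|=4$,
this is clear: one of $x,y$ has two neighbors on $C$ and the other has at least
one.

Let $|C|\ge6$ and $S_C=\{a,a'\}$. Then $y$ is not adjacent to both $a$ and $a'$,
as otherwise we could shorten $C$; say $ya'\notin E$. By \eqref{long}, it
follows that $d_C(x)=2$ and $N_C(y)=X_C\setminus\{a'\}$. By \eqref{common}, $x$
has a neighbor $b$ on $C$ that is not adjacent to $a'$. Now $y$ can take the
place of $b$.
\end{proof}

\begin{clm}\label{oneedge}
For some system, $S_H$ is covered by a family of disjoint hooks and $S$-edges of
$H$ in which at most one member is an $S$-edge.
\end{clm}

\begin{proof}
By Claim \ref{matching}, we may choose a system and a family $\mathcal P$ of
disjoint hooks and $S$-edges of $H$ covering $S_H$, with as many hooks as
possible. Suppose that $\mathcal P$ has two $S$-edges $e_1=x_1y_1$ and
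$e_2=x_2y_2$, where $x_1,x_2\in S$. Put $L=\{x_1,y_1,x_2,y_2\}$. We show that
$e(L,H)\le|H|$.

Two disjoint $S$-edges joined by an edge form a hook. Hence
$x_1y_2,x_2y_1\notin E$, $e(L,L)=4$, and $L$ sends no edge to another $S$-edge
of $\mathcal P$.

Let $P\in\mathcal P$ be a hook. Its first and last edges $f_1,f_2$ are disjoint
$S$-edges. We cannot have $e_1$ joined to one of them and $e_2$ to the other,
since this gives two hooks in place of one. So at most two of the four pairs
$(e_i,f_j)$ are joined, each by only one edge because $H$ has no digon. Every
other vertex of $P$ has at most two neighbors in $L$. As $|P|\le6$, we get
$e(L,P)\le2+2(|P|-4)\le|P|$.

The set $F$ of vertices of $H$ missed by $\mathcal P$ is balanced and disjoint
from $S$. If $e(L,F)>|F|$, then up to symmetry Lemma \ref{free} gives a hook
$x_1wx_2y_2$ or $x_1y_1zy_2x_2w$ with $w,z\in F$, which can replace $e_1$ and
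$e_2$. So $e(L,F)\le|F|$.

Thus $e(L,H)\le|H|$, and by Claim \ref{count} the system has a quadrilateral $Q$
with $e(L,Q)\ge5$. Let $A_i=N_Q(x_i)\cup N_Q(y_i)$. By symmetry, either
$|A_1|=4$ and $|A_2|\ge1$, or $|A_1|=3$ and $|A_2|\ge2$. In both cases we can
write $Q=w_1w_2w_3w_4w_1$ with $w_1\in A_2$ and $w_2,w_3\in A_1$. Then $e_1$ and
$w_2w_3$ form a quadrilateral that can replace $Q$, while $e_2$ and $w_1w_4$
form a new hook, a contradiction.
\end{proof}

\begin{clm}\label{onehook}
For every system, $H$ has no two disjoint hooks.
\end{clm}

\begin{proof}
Suppose that $P=x_1\cdots y_1x_2y_2$ and $P'=x_3\cdots y_3x_4y_4$ are disjoint
hooks of $H$, where $x_1,\dots,x_4\in S$. Obtain $G^*$ from $G$ by adding the
edges $x_1y_1$ and $x_3y_3$ if they are absent. Consider the paths
$T=x_1y_1x_2y_2$ and $T'=x_3y_3x_4y_4$ of $G^*$, and put $L=V(T)\cup V(T')$.
Choose the system and the hooks so that $|P|+|P'|$ is minimum and, subject to
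this, $e(T,T')$ is maximum.

Replacing the added edges by the corresponding subpaths of $P$ and $P'$ turns a
quadrilateral of $G^*[L]$ into a digon of $H$. So $G^*[L]$ has no quadrilateral.
In particular, the edges between $\{x_1,x_2\}$ and $\{y_3,y_4\}$ form a
matching, and so do those between $\{x_3,x_4\}$ and $\{y_1,y_2\}$. Hence $L$
splits into four nonadjacent pairs from $S\times Y$. Also, $G[L]$ has at most
nine edges, since ten edges would give at least eight paths $x_iy_hx_j$ for only
six pairs $\{x_i,x_j\}$.

Let $\alpha$ be the number of common neighbors of $x_2$ and $x_4$ in $H$, and
let $\beta$ be the number of vertices of $H-L$ adjacent to all of
$y_1,\dots,y_4$. The latter vertices are not in $S$, because $H$ has no digon.
Any two of these $\alpha+\beta$ vertices would give a digon through $x_2$ and
$x_4$, so $\alpha+\beta\le1$. Since any two of the $x_i$ have at most one common
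neighbor in $H$,
\[
e(L,H)=\sum_{i=1}^4d_H(x_i)+\sum_{i=1}^4d_H(y_i)
\le(m+5+\alpha)+\bigl(9+3(m-4)+\beta\bigr)\le4m+3.
\]
By Claim \ref{count}, the system has a quadrilateral $Q$ with $e(L,Q)\ge9$. As
the number of digons is maximum, $G^*[L\cup V(Q)]$ has no two disjoint
quadrilaterals. We use two facts about a path $W$ of order 4 in a bipartite
graph.
\begin{itemize}
\item[(a)] A vertex outside $W$ with two neighbors on $W$ forms a quadrilateral
with three vertices of $W$.
\item[(b)] If a path of order 3 disjoint from $W$ sends at least three edges to
$W$, then there is a quadrilateral on the vertices of the two paths.
\end{itemize}
For (b), we may assume by (a) that each of the three vertices has one neighbor
on $W$. Either the two ends have the same neighbor, or one of their neighbors is
next on $W$ to that of the middle vertex. Both cases give a quadrilateral.

By symmetry, let $e(T,Q)\ge5$. Then $e(T,Q-w)\ge3$ for all $w\in V(Q)$, so by
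(a) and (b) no vertex of $Q$ has two neighbors on $T'$. Some $w\in V(Q)$ has two
neighbors on $T$, so likewise $e(T',Q-w)\le2$. Therefore $e(T',Q)\le3$ and
$e(T,Q)\ge6$.

Write $T=v_1v_2v_3v_4$, in either direction. A perfect matching between $T$ and
$Q$ would give disjoint quadrilaterals through $v_1v_2$ and $v_3v_4$. So we may
choose the direction such that $\{v_1,v_3\}$ cannot be matched into $Q$. As
$e(T,Q)\ge6$, this pair sends exactly two edges to $Q$, these edges share an
end, and we can write $Q=aba'b'a$ with $v_2$ and $v_4$ adjacent to both $a$ and
$a'$. If the shared end is on $Q$, say $b$, we have the quadrilaterals
$v_1v_2v_3bv_1$ and $v_4ab'a'v_4$. If it is $v_1$, we have $v_1ba'b'v_1$ and
$v_2v_3v_4av_2$. Hence it is $v_3$, that is, $v_3b,v_3b'\in E$. Moreover,
$e(T,Q)=6$ and $e(T',Q)=3$, so we may assume that $a$ and $b$ each have a
neighbor on $T'$.

If $v_3v_4$ were an added edge, we could replace $Q$ by $v_3ba'b'v_3$ and $P$ by
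the shorter hook $v_4av_2v_1$. So $v_3v_4\in E$. We can therefore replace $Q$ by
$v_3v_4a'b'v_3$ and $T$ by $v_1v_2ab$, which corresponds to a hook no longer
than $P$. By our choice, $e(\{v_3,v_4\},T')\ge e(\{a,b\},T')=2$. Now the path
$v_4v_3b$ sends at least three edges to $T'$, and (b) gives a quadrilateral
disjoint from $v_2ab'a'v_2$, a contradiction.
\end{proof}

Claims \ref{oneedge} and \ref{onehook} together prove Theorem \ref{pack}.

\section{Proof of Theorem \ref{main}}\label{secmain}

Let $k\ge1$ and $|S|\ge2k+2$. We first cover $S$ by at least $k$ disjoint
feasible cycles, and then lower their number one at a time.

\subsection{Showing that at least $k$ cycles cover $S$}\label{up}

Take the family given by Theorem \ref{pack}. If it has no $S$-edge, then it has
at least $k$ digons, and we are done, by Lemma \ref{absorb} if there is a hook.
So suppose that it has an $S$-edge $xy$, where $x\in S$. We may assume that it
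also has a hook $P$, since otherwise we can replace a digon by a hook contained
in it. If $r$ digons remain, then $2r+3=|S|\ge2k+2$, so $r\ge k$.

Let $D$ be the graph left after deleting these $r$ digons. By Lemma
\ref{absorb}, we may assume that
\begin{equation}\label{nopath}
\text{no path of $D$ with an end in $Y$ covers $S_D$.}
\end{equation}
Write $P=x_1y_1\cdots x_py_p$ with $x_1\in S$, and put $L=\{x_1,y_p,x,y\}$. By
\eqref{nopath}, $x_1y,xy_p\notin E$. For each $i$, at most one of
$x_1y_i,\,x_iy$ is an edge, and at most one of $x_iy_p,\,xy_i$ is an edge.
Indeed, otherwise one of the paths
\[
xyx_iy_{i-1}\cdots x_1y_ix_{i+1}\cdots y_p,\qquad
yxy_ix_{i+1}\cdots y_px_iy_{i-1}\cdots x_1
\]
contradicts \eqref{nopath}. Thus $e(L,P)\le|P|$. For $F=D-P-\{x,y\}$, Lemma
\ref{free} and \eqref{nopath} give $e(L,F)\le|F|$. Since $e(L,\{x,y\})=2$, we
have $e(L,D)\le|D|$. But $e(L,G)\ge2n+2$, so $e(L,C)>|C|$ for one of the digons
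$C$.

Orient $C$, and let $A=N_C(x_1)\cup N_C(y_p)$ and $B=N_C(x)\cup N_C(y)$. Then
$|B|>|V(C)\setminus A|$. If $B$ contains two consecutive vertices of $C$, insert
$xy$ into $C$ and apply Lemma \ref{absorb} to $P$. Otherwise the pairs
$\{w^+,w^{++}\}$ with $w\in B$ are disjoint, so one of them is contained in $A$.
This pair closes $P$ into a feasible cycle. The path $C-\{w^+,w^{++}\}$ contains
a vertex of $S$ and ends at $w\in B$, so together with $xy$ it forms an even
path with at least two vertices in $S$. Again Lemma \ref{absorb} applies with
$r$ cycles.

\subsection{Showing that exactly $k$ cycles cover $S$}\label{down}

It remains to prove that if $G$ is $S$-$t$-cyclable and $t\ge2$, then $G$ is
$S$-$(t-1)$-cyclable. Suppose not. Choose disjoint feasible cycles
$C_1,\dots,C_t$ covering $S$ with the least total length, and let $F$ be the set
of vertices on none of them. An edge joining two of these cycles is a
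\emph{cross edge}.

For $i\ne j$, let $D_{ij}$ be the subgraph induced by $C_i\cup C_j\cup F$, and
let $R_{ij}=G-D_{ij}$. By assumption, no cycle of $D_{ij}$ covers $S_{D_{ij}}$.
Also, no spanning path of $C_i$ or $C_j$ can be inserted into another of the
cycles. So by Lemma \ref{ore}(1), every edge $xy$ of $C_i$ or $C_j$ satisfies
\begin{equation}\label{light}
e(\{x,y\},R_{ij})\le|R_{ij}|/2.
\end{equation}
A path of $D_{ij}$ that covers $S_{D_{ij}}$ and has both ends in $Y$ can be
\emph{trimmed} to a subpath $yx\cdots x'y'$, where $x$ and $x'$ are its first
and last vertices in $S$. By Lemma \ref{path}(2),
\begin{equation}\label{key}
\text{the two end edges of a trimmed path cannot both satisfy \eqref{light}.}
\end{equation}

\begin{clm}\label{cross}
For $i\ne j$, no path with all inner vertices in $F$ joins $X_{C_i}$ to
$X_{C_j}$. Moreover, there is a cross edge.
\end{clm}

\begin{proof}
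Given such a path, extend it around $C_i$ at one end and around $C_j$ at the
other. Both ends are now in $Y$. After trimming, the end edges lie on $C_i$ and
$C_j$, contrary to \eqref{key}.

Suppose that there is no cross edge. Take $x\in S_{C_1}$ and $x'\in S_{C_2}$.
Then $x$ has a neighbor $v\in F$, since otherwise $d(x)+d(y)\le n$ for
$y\in Y_{C_2}$. Likewise $x'$ has a neighbor $v'\in F$. By the first statement
and the absence of cross edges, $N(x)\cap N(x')=N(v)\cap N(v')=\emptyset$. So
$xv',x'v\notin E$, although the degrees of these four vertices sum to at most
$2n$. This is a contradiction.
\end{proof}

\begin{clm}\label{rigid}
Let $xy$ be a cross edge with $x\in X_{C_i}$ and $y\in Y_{C_j}$. Let $y^*$ be
next to $x$ on $C_i$, and let $x^*$ be next to $y$ on $C_j$. Then
\[
x^*\in S,\qquad d_F(x^*)=0,\qquad x^*y^*\notin E,\qquad
e(\{x^*,y^*\},R_{ij})>|R_{ij}|/2.
\]
\end{clm}

\begin{proof}
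The edge $xy$ joins $C_i-xy^*$ and $C_j-yx^*$ into a path $P$ from $y^*$ to
$x^*$. If $x^*\notin S$, then trimming $P-x^*$ contradicts \eqref{key}. So
$x^*\in S$. If $x^*$ has a neighbor $v\in F$, then $v$ has no neighbor in
$R_{ij}$ by Claim \ref{cross}. Hence the edge $x^*v$ satisfies \eqref{light},
and trimming $y^*Px^*v$ contradicts \eqref{key}. So $d_F(x^*)=0$, and the rest
is Lemma \ref{path}(1).
\end{proof}

Take a cross edge, say $x_1y_2$ with $x_1\in X_{C_1}$ and $y_2\in Y_{C_2}$, and
edges $x_1y_1$ of $C_1$ and $x_2y_2$ of $C_2$. By Claim \ref{rigid},
$e(\{x_2,y_1\},R_{12})>|R_{12}|/2$. So there is a third cycle, say $C_3$, with
an edge $x_3y_3$ such that $x_2y_3,x_3y_1\in E$. This gives a hexagon
\[
Z=y_1x_1y_2x_2y_3x_3y_1.
\]
From now on $i\in\{1,2,3\}$, and the indices $i\pm1$ are read modulo 3. Let
$P_i=C_i-\{x_i,y_i\}$, with ends $x_i'\in X$ and $y_i'\in Y$, so that
$C_i=x_iy_ix_i'P_iy_i'x_i$. Applying Claim \ref{rigid} to the three cross edges
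of $Z$, we get for each $i$
\begin{equation}\label{hex}
x_i,x_i'\in S,\qquad d_F(x_i')=0,\qquad
e(\{y_i,y_i'\},\{x_{i+1},x_{i+1}'\})=0.
\end{equation}

\begin{clm}\label{ends}
The path $P_i$ cannot be inserted into any $C_j$ with $j\ne i$, and
$e(\{x_i',y_i'\},C_i)\le|C_i|/2+2$.
\end{clm}

\begin{proof}
Suppose that $x_i'y,xy_i'\in E$ for an edge $xy$ of $C_j$. By Claim \ref{rigid}
applied to these two cross edges, each of $\{x,y_i\}$ and $\{x_i,y\}$ sends more
than $|R_{ij}|/2$ edges to $R_{ij}$. This contradicts \eqref{light} for $x_iy_i$
and $xy$.

For the second statement, it suffices to show that
$e(\{x_i',y_i'\},P_i)\le\max\{2,|P_i|/2\}$. If $S_{P_i}=\{x_i'\}$, then $P_i$
has no chord, since the total length is least. If $|S_{P_i}|\ge2$, then
$G[V(P_i)]$ is not hamiltonian. Indeed, replacing the edge $x_jy_j$ of $Z$ by
the path $C_j-x_jy_j$ for $j=i\pm1$ gives a feasible cycle through all the other
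vertices of $C_1\cup C_2\cup C_3$. So Lemma \ref{ore}(2) applies.
\end{proof}

By Claim \ref{ends}, each edge of a cycle $C_j$ with $j\ne i$ receives at most
one edge from $\{x_i',y_i'\}$. This pair therefore sends at most $|C_j|/2$ edges
to $C_j$ for $j\ge4$, and at most $|C_j|/2-2$ edges to
$C_j-\{x_j,y_j,x_j',y_j'\}$ for $j=i\pm1$. It sends at most $|C_i|/2+2$ edges to
$C_i$ and, by \eqref{hex}, at most $|F|/2$ edges to $F$. Using \eqref{hex} for
the eight remaining vertices, we obtain
\[
d(x_i')+d(y_i')\le n-2+e(\{x_i'\},\{y_{i+1},y_{i+1}'\})
+e(\{y_i'\},\{x_{i-1},x_{i-1}'\}).
\]
Let $p$ be the number of edges among the three pairs $x_i'y_{i+1}'$, and $q$ the
number of edges among the six pairs $x_i'y_{i+1}$ and $x_iy_{i+1}'$. Sum the
inequality over $i$. Since $x_{i+1}'\in S$ and $x_{i+1}'y_i'\notin E$, we get
$3(n+1)\le3(n-2)+2p+q$, that is,
\[
2p+q\ge9.
\]

If $p=3$, then the vertices of $C_1\cup C_2\cup C_3$ are partitioned by the two
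cycles
\[
Z\quad\text{and}\quad y_1'P_1x_1'\,y_2'P_2x_2'\,y_3'P_3x_3'\,y_1'.
\]
Otherwise $p=2$ and $q\ge5$. By cyclic symmetry, assume that
$x_2'y_3',x_3'y_1'\in E$. As $q\ge5$, either $x_1y_2',x_2y_3'\in E$ or
$x_1'y_2,x_3'y_1\in E$. The same vertices are then partitioned by
\[
x_1y_2\,x_2'P_2y_2'\,x_1\quad\text{and}\quad
x_2y_3x_3y_1\,x_1'P_1y_1'\,x_3'P_3y_3'\,x_2
\]
in the first case, and by
\[
y_2x_1\,y_1'P_1x_1'\,y_2\quad\text{and}\quad
y_1x_3y_3x_2\,y_2'P_2x_2'\,y_3'P_3x_3'\,y_1
\]
in the second. All these cycles are feasible by \eqref{hex}. Hence $G$ is
$S$-$(t-1)$-cyclable, and this contradiction proves Theorem \ref{main}.\qed

\section{Concluding remarks}\label{end}

Neither bound in Theorem \ref{main} can be lowered, as Jiang and Yan \cite{JY}
showed. For the degree condition, take $K_{n,n}$ and delete all but one of the
edges at a vertex $x\in S$. Then $\sigma_{1,1}(S)=n$, and no cycle passes
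through $x$. For the size of $S$, they give for each even $k$ a graph with
$|S|=n=2k+1$ and $\sigma_{1,1}(S)=n+1$ that is not $S$-$k$-cyclable. In our
proof, the bound on $|S|$ is used only to count the digons at the start of
Section \ref{up}.

Theorem \ref{pack} also shows that, under the hypotheses of Theorem \ref{main},
$G$ has $k$ disjoint cycles of length at most 8, each with exactly two vertices
in $S$. The separate result of \cite{JY} that $k$ disjoint feasible cycles exist
already when $|S|=2k+1$ is neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{AFA}
M. E. K. Abderrezzak, E. Flandrin, D. Amar, Cyclability and pancyclability in
bipartite graphs, Discrete Math. 236 (2001) 3--11.

\bibitem{BC}
J. A. Bondy, V. Chv\'atal, A method in graph theory, Discrete Math. 15 (1976)
111--135.

\bibitem{CY}
S. Chiba, T. Yamashita, A note on degree sum conditions for 2-factors with a
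prescribed number of cycles in bipartite graphs, Discrete Math. 340 (2017)
2871--2877.

\bibitem{CYdir}
S. Chiba, T. Yamashita, On directed 2-factors in digraphs and 2-factors
containing perfect matchings in bipartite graphs, arXiv:1612.08904.

\bibitem{En}
H. Enomoto, On the existence of disjoint cycles in a graph, Combinatorica 18
(1998) 487--492.

\bibitem{JY17}
S. Jiang, J. Yan, Partial degree conditions and cycle coverings in bipartite
graphs, Graphs Combin. 33 (2017) 955--967.

\bibitem{JY}
S. Jiang, J. Yan, Disjoint cycles covering specified vertices in bipartite
graphs with partial degrees, Appl. Math. Comput. 439 (2023) 127626;
arXiv:2011.10791.

\bibitem{MM}
J. Moon, L. Moser, On Hamiltonian bipartite graphs, Israel J. Math. 1 (1963)
163--165.

\bibitem{W96}
H. Wang, On the maximum number of independent cycles in a bipartite graph,
J. Combin. Theory Ser. B 67 (1996) 152--164.

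\bibitem{W99}
H. Wang, On 2-factors of a bipartite graph, J. Graph Theory 31 (1999) 101--106.

\end{thebibliography}
\end{document}
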